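\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Stable non-Einstein Ricci solitons\\ on compact four-dimensional orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cao conjectured that a linearly stable compact shrinking Ricci soliton is Einstein, at least in dimension four. We show that this fails for four-dimensional orbifolds with isolated singularities, the class of spaces in which the tangent flows of the four-dimensional Ricci flow lie. There are infinitely many counterexamples. They are K\"ahler, they are local maxima of Perelman's entropy, and they attract all nearby Riemannian metrics under the rescaled Ricci flow. They are finite quotients of the compact solitons of Feldman, Ilmanen and Knopf, and we determine exactly which quotients in this family are stable. The main tool holds on any compact K\"ahler-Ricci soliton surface. It identifies the Hermitian part of the Hessian of the entropy, up to a finite dimensional cohomological summand, with a scalar Laplacian whose weight is the inverse of the soliton weight. The conjecture for smooth four-manifolds is not decided here.
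\end{abstract}

\section{Introduction and statement of the main result}

This paper concerns the following problem. Let $(X,g,f)$ be a compact shrinking Ricci soliton,
\begin{equation}\label{soliton}
\Ric+\nabla^2f=g .
\end{equation}
The metric $g$ is a critical point of Perelman's entropy $\nu$ \cite{Per}. Suppose that the second variation of $\nu$ at $g$ is non-positive. Must $g$ be Einstein?

Cao conjectured in 2006 that the answer is yes, at least in dimension four (see \cite{Cao2} and \cite[Conjecture 2]{Ca-Zhu2}). The question comes from the study of singularities of the Ricci flow. In dimension four, Bamler's theory \cite{Bam} models these on shrinking solitons which may have isolated orbifold points. We show that in this class the answer is no.

Our orbifolds are compact, connected and effective, and smoothness is understood in the uniformizing charts. For a function $\phi$ we write
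\[
\Delta_\phi:=\Tr\nabla^2-\nabla_{\nabla\phi},\qquad
\Div_\phi:=e^{\phi}\Div(e^{-\phi}\,\cdot\,),\qquad
(S,T)_\phi:=\int_X\langle S,T\rangle e^{-\phi}dV .
\]
On $2$-tensors we set $\Rm(T)_{ij}:=R_{ipjq}T_{pq}$, with the sign for which $\Rm(g)=\Ric$, and
\[
\LL:=-\Delta_f-2\Rm .
\]
The space of smooth symmetric $2$-tensors is the $(\cdot,\cdot)_f$-orthogonal sum of the two $\LL$-invariant subspaces
\begin{align*}
\mathbb{G}&:=\{ag+L_Yg \mid a\in\R,\ Y \text{ a vector field}\},\\
\mathbb{V}&:=\{h\mid \Div_fh=0,\ (h,\Ric)_f=0\}
\end{align*}
(see the appendix). By the formula of Cao and Zhu \cite{Ca-Zhu1,Ca-Zhu2}, the space $\mathbb{G}$ lies in the kernel of the Hessian of $\nu$, and on $\mathbb{V}$ this Hessian is a positive multiple of $-(\LL h,h)_f$. This leads to the usual definition.

\begin{definition}
The soliton is \emph{linearly stable} if all eigenvalues of $\LL$ on $\mathbb{V}$ are non-negative, and \emph{linearly unstable} otherwise. It is \emph{strictly linearly stable} if they are all positive.
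\end{definition}

We now describe the spaces. Let $G\subset U(2)$ be a finite group acting freely on $S^3$. Its scalar matrices form a cyclic group $\Z_k$, and we assume $k\geqslant2$. The quotient $\Gamma:=G/\Z_k$ is a finite subgroup of $PU(2)=SO(3)$. Adding a line at infinity to $\C^2/\Z_k$ gives the weighted projective plane $X_k:=\PP(1,1,k)$, and we set
\[
X_G:=X_k/\Gamma .
\]
Feldman, Ilmanen and Knopf \cite{FIK} found a $U(2)$-invariant shrinking K\"ahler-Ricci soliton on $X_k$. We rebuild it in section \ref{sec-sol}. It descends to $X_G$.

Let $j=j(\Gamma)$ be the smallest positive degree of a non-zero $\Gamma$-invariant spherical harmonic on $S^2$. Its values are classical:
\[
\begin{array}{c|ccccc}
\Gamma&\text{cyclic}&\text{dihedral}&\text{tetrahedral}&\text{octahedral}&\text{icosahedral}\\ \hline
j&1&2&3&4&6
\end{array}
\]
Here the Klein four-group counts as dihedral.

\begin{theorem}[Main result]\label{main}
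The space $(X_G,g,f)$ is a compact four-dimensional shrinking K\"ahler-Ricci soliton with isolated orbifold singularities, and it is not Einstein. With respect to all Riemannian variations it is
\begin{itemize}
\item[(A)] strictly linearly stable if $k<j(j+1)$,
\item[(B)] linearly unstable if $k\geqslant j(j+1)$.
\end{itemize}
\end{theorem}

A non-cyclic finite subgroup of $SU(2)$ acts freely on $S^3$, and it has $k=2$ and $j\geqslant 2$. Moreover $G$ is the only non-cyclic local group of $X_G$. We obtain the following consequence.

\begin{corollary}
For every binary dihedral, tetrahedral, octahedral or icosahedral group $G\subset SU(2)$, the soliton $X_G$ is strictly linearly stable and not Einstein. Thus Cao's conjecture fails on infinitely many compact four-dimensional orbifolds with isolated singularities.
\end{corollary}

The stability also holds in the non-linear sense.

\begin{theorem}\label{dynamic}
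Assume $k<j(j+1)$. Let $g_0$ be any smooth Riemannian metric on $X_G$ which is close enough to $g$ in the Sobolev space $H^5$. Then the Ricci flow $g_t$ starting at $g_0$ exists on a finite maximal interval $[0,T)$, and there are diffeomorphisms $\psi_t$ of $X_G$ such that
\[
\frac{1}{2(T-t)}\,\psi_t^*g_t\longrightarrow g\qquad\text{in }C^\infty\text{ as }t\to T .
\]
Moreover $\nu(g_0)\leqslant\nu(g)$.
\end{theorem}

The metric $g_0$ need not be K\"ahler and need not have any symmetry.

The proof of theorem \ref{main} rests on the following general fact. For a K\"ahler-Ricci soliton with complex structure $J$, let $\mathbb{V}'\subset\mathbb{V}$ be the subspace of $J$-invariant tensors.

\begin{theorem}\label{duality}
Let $(X,J,g,f)$ be a compact shrinking K\"ahler-Ricci soliton of complex dimension two, on a manifold or an orbifold. Let $0<\mu_1\leqslant\mu_2\leqslant\cdots$ be the non-zero eigenvalues of the operator
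\[
-\Delta_{-f}=-\Delta-\nabla_{\nabla f}
\]
on functions. Then $\LL$ preserves $\mathbb{V}'$, and its eigenvalues there, counted with multiplicity, are
\[
\underbrace{-2,\ \ldots,\ -2}_{h^{1,1}(X)-1},\quad \mu_1-2,\quad \mu_2-2,\quad\ldots
\]
\end{theorem}

Note the sign of the weight. The operator $\Delta_{-f}$ is self-adjoint for the measure $e^{f}dV$, and not for the soliton measure $e^{-f}dV$. The usual operator $-\Delta_f$ has the eigenvalue $2$ on every non-Einstein soliton. Reversing the weight moves this eigenvalue, and on $X_G$ it moves in the stable direction.

We stress two limits of these results. First, every $X_G$ is singular, so the conjecture for smooth four-manifolds is left open. Our examples show that a proof of it must use smoothness in an essential way, even in the K\"ahler case: local identities, integration by parts and the maximum principle all apply to $X_G$. Second, we vary the metric on a fixed orbifold. Resolving the singular points is a different kind of perturbation, discussed in the next section.

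\section{Other works on the subject}

The study of the second variation of $\nu$ began with Cao, Hamilton and Ilmanen \cite{CHI}. They showed that $\C\PP^2$ is neutrally stable and that Fano K\"ahler-Einstein manifolds with $h^{1,1}>1$ are unstable. The formula for general shrinking solitons is in Cao-Zhu \cite{Ca-Zhu1,Ca-Zhu2}.

Hall and Murphy \cite{Ha-Mu1} extended the instability for $h^{1,1}>1$ to K\"ahler-Ricci solitons. They did so by identifying $\LL+2$, on $J$-invariant tensors, with a weighted Hodge Laplacian. In the Einstein case this identification goes back to Koiso \cite{Koi1}. It is our starting point, and the eigenvalue $-2$ in theorem \ref{duality} is the one found by Hall and Murphy. The only smooth del Pezzo surface with $h^{1,1}=1$ is $\C\PP^2$, so their result proves Cao's conjecture for smooth K\"ahler surfaces. It gives no information when $h^{1,1}=1$.

Variations of the K\"ahler structure within the first Chern class were studied by Tian-Zhu \cite{Ti-Zhu}, Hall-Murphy \cite{Ha-Mu2} and Pali \cite{Pal}. In \cite{Pal} the stability under deformations of the complex structure is reduced to a quadratic form on a finite dimensional space of weighted harmonic forms. We use from that paper the splitting of $\LL$ according to $J$-type on a K\"ahler-Ricci soliton.

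The closest result to ours is that of Naff and Ozuch \cite{Na-Oz1}, who proved the linear stability of the non-compact blow-down soliton of \cite{FIK}. In \cite{Na-Oz2} they give Weitzenb\"ock formulas for four-dimensional solitons and discuss the classification of the stable ones, including orbifolds. We know of no earlier compact stable example in dimension four that is not Einstein. In real dimension two, non-Einstein solitons on bad orbifolds attract the Ricci flow, by work of Wu and Chow \cite{Wu,Ch-Wu}.

Deruelle and Ozuch \cite{De-Oz} introduced a separate notion, the stability of an orbifold \emph{point}. It measures the tendency of a Ricci-flat bubble glued in at that point to grow. In this sense the $SU(2)$-singularities of K\"ahler shrinking solitons are unstable \cite{Na-Oz2}. We therefore do not claim that $X_G$ is a generic singularity model for flows on smooth manifolds.

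The metric on $X_k$ is due to \cite{FIK}, and follows the construction of Koiso \cite{Koi2} and Cao \cite{Cao1}. The relation between local maxima of $\nu$ and dynamical stability on manifolds is due to Kr\"oncke \cite{Kro}. Strict stability allows a direct argument with DeTurck's trick \cite{DeT}, which we include because we work on orbifolds. Finally, it is a standard property of Witten's Laplacians \cite{Wit} that the Hodge star exchanges the weights $f$ and $-f$.

\section{The operator $\LL$ in the K\"ahler case}

In this section $(X,J,g,f)$ is a compact K\"ahler orbifold satisfying (\ref{soliton}). We write $\omega:=g(J\cdot,\cdot)$ and $\rho:=\Ric(J\cdot,\cdot)$. On functions $d^cv:=-dv\circ J$, so that $dd^c=2i\partial\bar\partial$. The Hessian of $f$ is $J$-invariant. Hence $\nabla f$ is real holomorphic, and (\ref{soliton}) reads
\begin{equation}\label{KRS}
\rho+\tfrac12dd^cf=\omega .
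\end{equation}

For a function $\phi$ let $d^*_\phi:=e^\phi d^*e^{-\phi}=d^*+\iota_{\nabla\phi}$. Let $\Box:=dd^*+d^*d$ be the Hodge Laplacian. By Cartan's formula,
\begin{equation}\label{cartan}
\Box_\phi:=dd^*_\phi+d^*_\phi d=\Box+L_{\nabla\phi}.
\end{equation}
On functions $\Box_\phi=-\Delta_\phi$.

We write $h=h'+h''$ for the decomposition of a symmetric tensor into its $J$-invariant and $J$-anti-invariant parts. The map $h\mapsto\alpha_h:=h(J\cdot,\cdot)$ identifies $J$-invariant symmetric tensors with real $(1,1)$-forms. The next lemma is known \cite{Ha-Mu1,Pal}.

\begin{lemma}\label{types}
We have $(\LL h)'=\LL h'$ and $(\LL h)''=\LL h''$. If $h=h'$, then
\[
\alpha_{(\LL+2)h}=\Box_f\,\alpha_h,\qquad d_f^*\alpha_h=(\Div_fh)\circ J .
\]
\end{lemma}

\begin{proof}
Since $J$ is parallel, $\Delta_f$ commutes with $T\mapsto T(J\cdot,\cdot)$ and with $T\mapsto T(\cdot,J\cdot)$. So does $\Rm$, because the curvature tensor is $J$-invariant in its first two arguments and in its last two. This gives the first assertion, and also $\alpha_{\LL h}=\LL\alpha_h$.

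For a $2$-form $\alpha$ we have
\begin{align*}
(\Box\alpha)_{ij}&=-\Delta\alpha_{ij}-2R_{ipjq}\alpha_{pq}+R_{ip}\alpha_{pj}+R_{jp}\alpha_{ip},\\
(L_{\nabla f}\alpha)_{ij}&=\nabla_{\nabla f}\alpha_{ij}+(\nabla_i\nabla_pf)\,\alpha_{pj}+(\nabla_j\nabla_pf)\,\alpha_{ip}.
\end{align*}
Adding these and using (\ref{soliton}) gives $\Box_f\alpha=\LL\alpha+2\alpha$. The last identity follows from $\alpha_h=-h(\cdot,J\cdot)$.
\end{proof}

\section{The reduction to the opposite weight}

We now assume that the complex dimension is two. Then the Hodge star $\star$ is an involution on $2$-forms, it preserves the real $(1,1)$-forms, and $d^*=-\star d\,\star$ in all degrees.

\begin{proof}[Proof of theorem \ref{duality}]
The space $\mathbb{V}'$ is $\LL$-invariant by lemma \ref{types}.

\textbf{STEP I.} For a $J$-invariant symmetric tensor $h$ we set
\[
\zeta_h:=e^{-f}\star\alpha_h .
\]
Then $d_f^*\alpha_h=-e^f\star d\zeta_h$. So $\Div_fh=0$ if and only if $\zeta_h$ is closed. Also $(h,\Ric)_f$ is a fixed positive multiple of $\int_X\rho\wedge\zeta_h$. Thus $h\mapsto\zeta_h$ is a bijection of $\mathbb{V}'$ onto
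\[
\mathcal{Z}:=\Big\{\zeta\text{ real of type }(1,1)\ \Big|\ d\zeta=0,\ \int_X\rho\wedge\zeta=0\Big\}.
\]
For any $2$-form $\alpha=e^f\star\zeta$ we compute
\begin{align*}
e^{-f}\star d^*_fd\alpha&=-d\big(e^{-f}\star d\star(e^f\zeta)\big)=dd^*_{-f}\zeta,\\
e^{-f}\star dd^*_f\alpha&=-e^{-f}\star d\star(e^fd\zeta)=d^*_{-f}d\zeta .
\end{align*}
By lemma \ref{types}, our bijection therefore carries $\LL+2$ to $\Box_{-f}$.

\textbf{STEP II.} Hodge theory holds on compact orbifolds \cite{Bai}, and with the K\"ahler identities it gives the $dd^c$-lemma. So the space of exact real $(1,1)$-forms is
\[
\mathcal{B}:=dd^c\,C^\infty(X,\R)\simeq C^\infty(X,\R)/\R .
\]
By (\ref{KRS}) we have $[\rho]=[\omega]$. Hence $\mathcal{B}$ has codimension $h^{1,1}-1$ in $\mathcal{Z}$.

The operator $\Box$ commutes with $dd^c$ because $g$ is K\"ahler. The operator $L_{\nabla f}$ commutes with $dd^c$ because $\nabla f$ is holomorphic. By (\ref{cartan}),
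\begin{equation}\label{intertwine}
\Box_{-f}\,dd^cv=dd^c(-\Delta_{-f}v).
\end{equation}
Thus $\Box_{-f}$ is bijective on $\mathcal{B}$, with eigenvalues $\mu_1,\mu_2,\ldots$

On closed forms $\Box_{-f}=dd^*_{-f}$, so $\Box_{-f}\mathcal{Z}\subset\mathcal{B}$. It follows that
\[
\mathcal{Z}=\mathcal{B}\oplus(\mathcal{Z}\cap\ker\Box_{-f}),
\]
and the second summand has dimension $h^{1,1}-1$. Subtracting $2$ from the eigenvalues gives the theorem.
\end{proof}

\section{The solitons $X_G$ and their curvature}\label{sec-sol}

\subsection{The metric}

Set $\ell:=k+2\geqslant4$. For $c\in\R$ consider the entire function
\begin{equation}\label{series}
\Theta_c(x):=x-2(1-c)\sum_{i\geqslant0}\frac{c^i\,x^{i+2}}{(i+3)!}.
\end{equation}
The sum $S$ on the right satisfies $S'+S/x-cS=x/2$. Hence $\Theta=\Theta_c$ solves
\begin{equation}\label{ode}
\Theta'+\frac{\Theta}{x}-c\,\Theta=2-x .
\end{equation}

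\begin{lemma}\label{profile}
There is a unique $c\in\R$ with $\Theta_c(\ell)=0$, and $\frac12<c<1$. For this value $\Theta'(0)=1$ and $\Theta'(\ell)=-k$, and on $(0,\ell)$ we have
\begin{equation}\label{signs}
0<\Theta<x,\qquad\Theta''<0,\qquad(\Theta/x)'<0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Theta_1(\ell)=\ell>0$, while
\[
\Theta_{1/2}(\ell)/\ell<1-\frac{\ell}{6}-\frac{\ell^2}{48}\leqslant0 .
\]
This gives a root $c\in(\frac12,1)$. By (\ref{ode}), $(x\Theta e^{-cx})'=(2-x)xe^{-cx}$. So $\Theta_c(\ell)=0$ says that the mean of $x$ for the measure $xe^{-cx}dx$ on $[0,\ell]$ is $2$. This mean is strictly decreasing in $c$, which gives uniqueness.

Since $0<c<1$, all Taylor coefficients of $\Theta$ of degree at least two are negative. This proves the three upper bounds in (\ref{signs}). Positivity follows from strict concavity and $\Theta(0)=\Theta(\ell)=0$. Finally (\ref{ode}) gives $\Theta'(\ell)=2-\ell$.
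\end{proof}

On $\C^2\setminus\{0\}$ let $s:=\log|z|$ and $\eta:=d^cs$. The form $\eta$ is the standard contact form of $S^3$. Its differential $d\eta$ is the pull-back of the area form of the metric $g_B$ of curvature $2$ on $\PP^1$. The round metric of radius one is
\begin{equation}\label{round}
g_{S^3}=\eta^2+\tfrac12g_B .
\end{equation}
Let $x=x(s)$ be a solution of $dx/ds=2\Theta(x)$ with values in $(0,\ell)$. It is a diffeomorphism from $\R$ onto $(0,\ell)$. We define
\begin{equation}\label{metric}
\omega:=d(x\eta),\qquad g=\frac{dx^2}{2\Theta}+2\Theta\,\eta^2+x\,g_B,\qquad f:=cx .
\end{equation}
This is a $U(2)$-invariant K\"ahler metric. Its volume form is a constant multiple of $x\,dx\,dV_{S^3}$.

\begin{lemma}\label{exist}
The data (\ref{metric}) extend to a shrinking K\"ahler-Ricci soliton on $X_k$ which is not Einstein. The quotient $X_G$ has isolated singularities, and $h^{1,1}(X_G)=1$.
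\end{lemma}

\begin{proof}
The field $\nabla x=\partial_s$ is real holomorphic. The ratio of $\omega^2$ to the Euclidean volume form is a constant multiple of $x\Theta e^{-4s}$. Hence
\begin{equation}\label{ricci}
\rho=-\tfrac12dd^c\log(x\Theta e^{-4s})=d\Big[\Big(2-\Theta'-\frac\Theta x\Big)\eta\Big].
\end{equation}
Since $\frac12dd^cf=d(c\,\Theta\,\eta)$, equation (\ref{ode}) gives (\ref{KRS}), and so (\ref{soliton}).

Near the origin, $\Theta'(0)=1$ gives $x=|z|^2F_0(|z|^2)$ with $F_0$ analytic and $F_0(0)>0$. So $\omega=\frac12d(F_0\,d^c|z|^2)$ is smooth and positive in the chart $\C^2$.

Near the line at infinity we use the coordinates $y_1=z_2/z_1$ and $y_2=z_1^{-k}$ on $X_k$, in which this line is $\{y_2=0\}$. Put
\[
\sigma:=e^{-2ks}=|y_2|^2(1+|y_1|^2)^{-k}.
\]
The condition $\Theta'(\ell)=-k$ gives $\ell-x=\sigma F_1(\sigma)$ with $F_1$ analytic and $F_1(0)>0$. So
\[
\omega=\ell\,d\eta+\frac1{2k}\,d(F_1\,d^c\sigma)
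\]
is smooth and positive along $y_2=0$. By $U(2)$-invariance this holds along the whole line. The function $f$ is smooth and non-constant on the compact space $X_k$, so $g$ is not Einstein.

Since $G$ acts freely on $S^3$, the group $\Gamma$ acts freely on $(\C^2\setminus\{0\})/\Z_k$. A non-trivial element of $\Gamma$ fixes exactly two points of the line at infinity. Hence $X_G$ has finitely many singular points. The local group is $G$ at the origin and is cyclic at the others. Finally $H^2(X_G,\R)$ is the $\Gamma$-invariant part of $H^2(X_k,\R)=\R[\omega]$.
\end{proof}

\subsection{The action of the curvature on anti-invariant tensors}

\begin{lemma}\label{anti}
At every point with $0<x<\ell$, the operator $\Rm$ is negative definite on $J$-anti-invariant symmetric tensors. Consequently $(\LL h,h)_f>0$ for every non-zero smooth tensor $h=h''$ on $X_G$.
\end{lemma}

\begin{proof}
Choose a unitary frame $Z_1,Z_2$ of $T^{1,0}$ with $Z_1$ tangent to the complex line through the origin. A circle in $U(2)$ fixes this line pointwise and rotates $Z_2$. So, up to the K\"ahler symmetries, the only curvature components that can be non-zero are
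\[
A:=R_{1\bar11\bar1},\qquad B:=R_{1\bar12\bar2},\qquad C:=R_{2\bar22\bar2}.
\]
Their sign is chosen so that $A$ and $C$ are holomorphic sectional curvatures.

The line is totally geodesic, being a fixed point set. Its metric is $dx^2/(2\Theta)+2\Theta\,d\theta^2$, so $A=-\Theta''$. By (\ref{ricci}) the eigenvalues of the Ricci tensor are
\[
A+B=\Big(2-\Theta'-\frac\Theta x\Big)',\qquad B+C=\frac1x\Big(2-\Theta'-\frac\Theta x\Big).
\]
We deduce
\[
A=-\Theta'',\qquad B=-\Big(\frac\Theta x\Big)',\qquad C=\frac{2(x-\Theta)}{x^2}.
\]
All three are positive by (\ref{signs}).

An anti-invariant tensor is determined by its components $h_{ab}=h(Z_a,Z_b)$, and
\[
\langle\Rm(h),h\rangle=-2\big(A|h_{11}|^2+4B|h_{12}|^2+C|h_{22}|^2\big).
\]
This proves the first assertion. The second follows from the identity $(\LL h,h)_f=(\nabla h,\nabla h)_f-2(\Rm(h),h)_f$, since $\{0<x<\ell\}$ is dense.
\end{proof}

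\section{The first eigenvalue of $\Delta_{-f}$}

We regard functions on $X_G$ as $\Gamma$-invariant functions on $X_k$, and lift them to $(0,\ell)\times S^3$.

\subsection{Radial functions}

\begin{lemma}\label{radial}
Let $v$ be a non-constant $U(2)$-invariant function on $X_k$ with $-\Delta_{-f}v=\mu v$. Then $\mu>2$.
\end{lemma}

\begin{proof}
By Whitney's theorem on even functions, $v$ is a smooth function of $|z|^2$ near the origin and of $\sigma$ near infinity. So it is a smooth function of $x\in[0,\ell]$. The eigenvalue equation is
\[
\big(2x\Theta e^{cx}v'\big)'=-\mu\,xe^{cx}v .
\]
Put $u:=e^{cx}v'\not\equiv0$ and $b:=\Theta'+\Theta/x$. The equation becomes
\begin{equation}\label{first}
\Theta u'+bu=-\frac\mu2\,e^{cx}v .
\end{equation}
By (\ref{ode}) we have $b=2-x+c\Theta$, and so
\[
b'-cb=-1+c\Theta'-c\Big(\Theta'+\frac\Theta x\Big)=-1-\frac{c\,\Theta}{x}.
\]
Applying $\frac d{dx}-c$ to (\ref{first}) gives
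\[
\Theta u''+\Big(2\Theta'+\frac\Theta x-c\Theta\Big)u'=\Big(1+\frac{c\,\Theta}x-\frac\mu2\Big)u .
\]
The left hand side equals $w^{-1}(w\Theta u')'$, where $w:=x\Theta e^{-cx}$. This weight is positive on $(0,\ell)$ and vanishes at both ends. We multiply by $wu$ and integrate by parts:
\[
\Big(\frac\mu2-1\Big)\int_0^\ell u^2\,w\,dx=\int_0^\ell\Big(\Theta\,(u')^2+\frac{c\,\Theta}x\,u^2\Big)w\,dx .
\]
The right hand side is positive because $c>0$.
\end{proof}

\subsection{The spectral gap of $S^3/G$}

\begin{lemma}\label{gap}
If $k<j(j+1)$, then every non-zero eigenvalue of the Laplacian of the round quotient $S^3/G$ is at least $4\ell$.
\end{lemma}

\begin{proof}
Since $k\geqslant2$, the assumption forces $j\geqslant2$. So $\Gamma$ is not cyclic. In particular it has even order and fixes no point of $\PP^1$. Then $G$ contains an element of order two. This element acts freely on $S^3$, so it is $-I$. Thus $k$ is even. As $j(j+1)$ is also even, we get
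\[
\ell=k+2\leqslant j(j+1).
\]

The eigenspaces of $S^3$ split under $U(2)$ into the spaces $\mathcal{H}_{p,q}$ of harmonic polynomials of bidegree $(p,q)$. The eigenvalue on $\mathcal{H}_{p,q}$ is $n(n+2)$, where $n=p+q$. Suppose that $n>0$ and that $\mathcal{H}_{p,q}$ contains a non-zero $G$-invariant element. Invariance under $\Z_k$ shows that $k$ divides $p-q$. In particular $n$ is even.

If $p=q$, this element is the pull-back of a $\Gamma$-invariant spherical harmonic of degree $p$ on $S^2$. So $p\geqslant j$, and $n(n+2)=4p(p+1)\geqslant4\ell$.

If $p\neq q$, then $n\geqslant k$. For $n\geqslant4$ we get $n(n+2)\geqslant4(k+2)=4\ell$.

It remains to exclude the case $p\neq q$, $n=2$. Then $G$ preserves a non-zero complex quadratic form on $\C^2$. If the form has rank one, its kernel is a point of $\PP^1$ fixed by $\Gamma$, which is impossible. If it has rank two, it equals $w_1w_2$ in suitable linear coordinates. Since $\Gamma$ fixes no point, some element of $G$ exchanges the two axes. It has the form $(w_1,w_2)\mapsto(\lambda w_2,\lambda^{-1}w_1)$ and so has the eigenvalue $1$. This contradicts the freeness of the action.
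\end{proof}

\subsection{The threshold}

\begin{proposition}\label{threshold}
On $X_G$ we have $\mu_1>2$ if $k<j(j+1)$, and $\mu_1<2$ if $k\geqslant j(j+1)$.
\end{proposition}

\begin{proof}
Let $\xi$ be the Hopf vector field, with $\eta(\xi)=1$. Let $d_Sv$ be the differential of $v$ along $S^3$, and $d_Hv$ its restriction to $\ker\eta$. By (\ref{metric}) and (\ref{round}),
\begin{equation}\label{gradient}
\begin{split}
|\nabla v|^2&=2\Theta\,(\partial_xv)^2+\frac{(\xi v)^2}{2\Theta}+\frac{|d_Hv|_{g_B}^2}{x},\\
|d_Sv|^2_{S^3}&=(\xi v)^2+2|d_Hv|^2_{g_B}.
\end{split}
\end{equation}

\textbf{STEP I.} Assume $k<j(j+1)$, and let $v$ be an eigenfunction for $\mu_1$. Averaging over $U(2)$ commutes with $\Delta_{-f}$ on $X_k$. If the average of $v$ is not identically zero, it is a non-constant radial eigenfunction, and lemma \ref{radial} gives $\mu_1>2$.

Otherwise $v$ has mean zero on each sphere $\{x\}\times S^3$. Since $\Theta<x$, (\ref{gradient}) gives $|\nabla v|^2\geqslant|d_Sv|^2_{S^3}/(2x)$. Applying lemma \ref{gap} on each sphere, we obtain
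\[
\int|\nabla v|^2e^fdV\geqslant\int\frac{2\ell}{x}\,v^2e^fdV>2\int v^2e^fdV .
\]
So $\mu_1>2$ in this case too.

\textbf{STEP II.} Assume $k\geqslant j(j+1)$. Let $v$ be the pull-back to $(0,\ell)\times S^3$ of a non-zero real $\Gamma$-invariant spherical harmonic of degree $j$. It is bounded, and it is smooth on $X_G$ away from the origin. At distance $r$ from the origin $|\nabla v|=O(1/r)$. As the dimension is four, $v\in H^1(X_G)$. Also $\int ve^fdV=0$.

We have $\partial_xv=\xi v=0$, and $v$ has eigenvalue $4j(j+1)$ on $S^3$. By (\ref{gradient}) its Rayleigh quotient is $2j(j+1)/\bar x$, where
\[
\bar x:=\frac{\int_0^\ell xe^{cx}dx}{\int_0^\ell e^{cx}dx}=\frac{\ell}{1-e^{-c\ell}}-\frac1c>\ell-2=k .
\]
Here we used $c>\frac12$. Hence $\mu_1<2j(j+1)/k\leqslant2$.
\end{proof}

\section{The sign of the second variation}

\begin{proof}[Proof of the main theorem \ref{main}]
The first assertion is lemma \ref{exist}. Since $h^{1,1}(X_G)=1$, theorem \ref{duality} shows that the lowest eigenvalue of $\LL$ on $\mathbb{V}'$ is $\mu_1-2$.

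If $k\geqslant j(j+1)$, this number is negative by proposition \ref{threshold}. This proves (B).

Assume $k<j(j+1)$, so that $\mu_1>2$. Let $h\in\mathbb{V}$ satisfy $\LL h=\lambda h$ with $\lambda\leqslant0$. By lemma \ref{types} we have $\LL h''=\lambda h''$. Lemma \ref{anti}, which needs no condition on the divergence, forces $h''=0$. Thus $h\in\mathbb{V}'$. All eigenvalues of $\LL$ on $\mathbb{V}'$ are positive, so $h=0$. This proves (A).
\end{proof}

\section{The Ricci flow near the soliton}

\begin{proof}[Proof of theorem \ref{dynamic}]
\textbf{STEP I. The gauge.} Let $E$ be the span of the symmetric eigentensors of $\LL$ with non-positive eigenvalue. It has finite dimension, and $E\subset\mathbb{G}$ by theorem \ref{main}. Let $P$ be the orthogonal projection onto $E$. We choose $K>0$ so large that
\[
\mathcal{A}:=\LL+KP\geqslant2\delta
\]
for some $\delta>0$. Since $E\subset\mathbb{G}$, there are linear maps $a$ and $Z$ on $E$, with values in $\R$ and in the smooth vector fields respectively, such that
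\[
L_{Z(e)}g-2a(e)g=Ke\qquad\text{for all }e\in E .
\]

Let $\beta(h)$ be the vector field dual to $\Div h-\frac12d\Tr h$. Here and below these operations, as well as $\nabla f$, refer to the fixed metric $g$. For $\gamma=g+h$ we consider the equation
\begin{equation}\label{flow}
\begin{split}
\partial_\tau\gamma&=-2\Ric(\gamma)+2\big(1+a(Ph)\big)\gamma-L_{W(h)}\gamma,\\
W(h)&:=\nabla f-\beta(h)+Z(Ph).
\end{split}
\end{equation}
The metric $g$ is a stationary solution. By formula (\ref{linear}) of the appendix, the linearization of the right hand side at $g$ is $-\mathcal{A}$. So (\ref{flow}) is strictly parabolic near $g$, and has the form
\[
\partial_\tau h+\mathcal{A}h=N(h),\qquad N(h)=Q_1(h)*\nabla^2h+Q_0(h).
\]
Since $H^4$ is an algebra, $Q_0$ and $Q_1$ are smooth maps from a neighbourhood of $0$ in $H^5$ to $H^4$. They satisfy $Q_1(0)=0$, $Q_0(0)=0$ and $DQ_0(0)=0$.

\textbf{STEP II. Convergence.} We use the Sobolev norms $\|h\|_m^2:=(\mathcal{A}^mh,h)_f$. For $h_1,h_2$ small in $H^5$ the form of $N$ gives
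\begin{equation}\label{lipschitz}
\begin{split}
\|N(h_1)-N(h_2)\|_4\leqslant{}&C\big(\|h_1\|_5+\|h_2\|_5\big)\|h_1-h_2\|_6\\
&+C\big(\|h_1\|_6+\|h_2\|_6\big)\|h_1-h_2\|_5 .
\end{split}
\end{equation}
A solution of the linear equation $\partial_\tau h+\mathcal{A}h=F$ satisfies
\[
\frac d{d\tau}\|h\|_5^2\leqslant-2\|h\|_6^2+2\|F\|_4\|h\|_6\leqslant-2\delta\|h\|_5^2-\tfrac12\|h\|_6^2+2\|F\|_4^2 .
\]
Therefore
\begin{equation}\label{energy}
\begin{split}
\|h\|_*^2&:=\sup_{\tau\geqslant0}e^{2\delta\tau}\|h\|_5^2+\int_0^\infty e^{2\delta\tau}\|h\|_6^2\,d\tau\\
&\leqslant C\|h(0)\|_5^2+C\int_0^\infty e^{2\delta\tau}\|F\|_4^2\,d\tau .
\end{split}
\end{equation}

Consider the map which sends $h_1$ to the solution with $F=N(h_1)$ and $h(0)=g_0-g$. By (\ref{lipschitz}) and (\ref{energy}) it is a contraction of a small ball for the norm $\|\cdot\|_*$, provided that $\|g_0-g\|_5$ is small enough. Its fixed point solves (\ref{flow}) for all $\tau\geqslant0$, with $\|h\|_5\leqslant Ce^{-\delta\tau}$. It is smooth by parabolic regularity, since the non-local terms involve only the smoothing operator $P$.

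For each $m\geqslant5$, the Moser inequalities and the embedding $H^5\subset C^2$ give
\[
\|N(h)\|_{m-1}\leqslant C_m\|h\|_5\|h\|_{m+1}.
\]
For large $\tau$ we have $C_m\|h\|_5\leqslant\frac12$, and then $\frac d{d\tau}\|h\|_m^2\leqslant-2\delta\|h\|_m^2$. So $\gamma(\tau)\to g$ exponentially fast in every $C^m$.

\textbf{STEP III. Return to the Ricci flow.} Let $\varphi_\tau$ be the flow of the time dependent field $W(h(\tau))$, with $\varphi_0=\mathrm{id}$. Put
\[
\lambda(\tau):=\exp\Big(-2\int_0^\tau\big(1+a(Ph)\big)\Big),\qquad t(\tau):=\int_0^\tau\lambda .
\]
By (\ref{flow}) the metrics $g_{t(\tau)}:=\lambda(\tau)\,\varphi_\tau^*\gamma(\tau)$ satisfy $\partial_tg_t=-2\Ric(g_t)$, and they start at $g_0$. Since $a(Ph)\to0$, the time $T:=\int_0^\infty\lambda$ is finite and $\lambda/(2(T-t))\to1$. This gives the stated convergence, with $\psi_t=\varphi_\tau^{-1}$. The curvature blows up as $t\to T$, so the interval $[0,T)$ is maximal.

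The entropy $\nu$ is invariant under scalings and diffeomorphisms. It is non-decreasing along the Ricci flow by Perelman's argument \cite{Per}, which applies on compact orbifolds. It is upper semicontinuous, being an infimum of continuous functionals of the metric. Hence
\[
\nu(g_0)\leqslant\limsup_{\tau\to\infty}\nu(\gamma(\tau))\leqslant\nu(g).\qedhere
\]
\end{proof}

\section{Appendix. The invariant splitting}

We check that the splitting $\mathbb{G}\oplus\mathbb{V}$ of \cite{Ca-Zhu2} holds on a compact orbifold satisfying (\ref{soliton}).

The operator $Y\mapsto L_Yg$ has injective symbol, and its adjoint for $(\cdot,\cdot)_f$ is $-2\Div_f$. By elliptic theory every smooth symmetric tensor is the orthogonal sum of some $L_Yg$ and an element of $\ker\Div_f$. The contracted Bianchi identity and (\ref{soliton}) give $\Div_f\Ric=0$. Also $\Ric=g-\frac12L_{\nabla f}g$. So $\mathbb{G}$ is the orthogonal sum of $\R\Ric$ and the space of the tensors $L_Yg$, and the splitting follows.

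Next let $\Phi(\gamma):=-2\Ric(\gamma)+2\gamma-L_{\nabla f}\gamma$, with the vector field $\nabla f$ held fixed. Then $\Phi(g)=0$. We have the standard formulas
\begin{align*}
-2D_g\Ric(h)&=\Delta h+2\Rm(h)-\Ric\circ h-h\circ\Ric-L_{\beta(h)}g,\\
L_{\nabla f}h&=\nabla_{\nabla f}h+\nabla^2f\circ h+h\circ\nabla^2f .
\end{align*}
Together with (\ref{soliton}) they give
\begin{equation}\label{linear}
D_g\Phi(h)=-\LL h-L_{\beta(h)}g .
\end{equation}
The diffeomorphism invariance of the Ricci tensor gives
\[
D_g\Phi(L_Yg)=L_YL_{\nabla f}g-L_{\nabla f}L_Yg=L_{[Y,\nabla f]}g .
\]
By (\ref{linear}) we deduce $\LL(L_Yg)\in\mathbb{G}$. Also $\LL g=-2\Ric\in\mathbb{G}$. So $\LL$ preserves $\mathbb{G}$. Being self-adjoint, it preserves $\mathbb{V}$ as well. In particular each eigenspace of $\LL$ is the sum of its intersections with $\mathbb{G}$ and with $\mathbb{V}$.

\end{document}
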